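\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{Short proofs for two constructions of minimally supported
frequency wavelets of $L^2(\R)$ and $H^2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arcozzi, Behera and Madan obtained wavelet sets of $L^2(\R)$ and
$H^2(\R)$ from polygonals in a dyadic lattice. They also found a family
of bounded symmetric wavelet sets accumulating in $0$, which settled a
question of Garrig\'os. We prove both results in full by exhibiting, in
each case, one bijection between two intervals. The same method gives an
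answer to the question of Garrig\'os that can be checked in a few lines.
\end{abstract}

\vskip 3mm
\begin{footnotesize}
\noindent{\bf Notation.}
Sets are Lebesgue measurable, $\chi_K$ is the characteristic function of
$K$, and $\coprod$ marks a union of sets that overlap in measure zero.
We write $\R^+=(0,\infty)$ and $\pm A=A\cup(-A)$. A set
{\it accumulates in $0$} if it meets every neighbourhood of $0$ in
positive measure. The Fourier transform is
$\hat\psi(\xi)=\int\psi(x)e^{-2\pi ix\xi}\,dx$.
\end{footnotesize}

%%================================================================
\section{Introduction}

The purpose of this note is to simplify the proofs of the two principal
theorems of Arcozzi, Behera and Madan~\cite{ABM} on minimally supported
frequency (MSF) wavelets.

A function $\psi$ is a {\it wavelet} of $L^2(\R)$ if the functions
$\psi_{j,k}(x)=2^{j/2}\psi(2^jx-k)$, $j,k\in\Z$, form an orthonormal
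basis of that space. It is an {\it MSF wavelet} if $|\hat\psi|=\chi_K$,
and $K$ is then a {\it wavelet set}. Replacing $L^2(\R)$ by the Hardy
space $H^2(\R)$, whose elements have Fourier transform supported in
$\R^+$, we obtain the {\it $H^2$-wavelet sets}. Our only tool is the
easy half of the standard tiling criterion (see \cite{DL}, \cite{FW} and
\cite[\S7.2]{HW}).

\begin{theorem}\label{Ttile}
Let $\Omega=\R$ (respectively, $\Omega=\R^+$), and suppose that
\[
{\rm (T)}\quad\coprod_{k\in\Z}(K+k)=\R\ \ a.e.,\qquad\quad
{\rm (D)}\quad\coprod_{j\in\Z}2^jK=\Omega\ \ a.e.
\]
Then $K$ is a wavelet set (respectively, an $H^2$-wavelet set).
\end{theorem}

Indeed, let $|\hat\psi|=\chi_K$. By (T), the functions
$e^{-2\pi ik\xi}\hat\psi(\xi)$ are an orthonormal basis of $L^2(K)$.
After rescaling, the $\widehat{\psi_{j,k}}$ with $j$ fixed are an
orthonormal basis of $L^2(2^jK)$. By (D), these spaces have orthogonal
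sum $L^2(\Omega)$.

\subsection*{The two constructions}

The central theorem of \cite{ABM}, Theorem~\ref{Tpol} below, attaches a
wavelet set to each of a large class of polygonals. It has three parts:
the set is a wavelet set, it has a prescribed number of components, and
it determines the polygonal. The first part is proved in
\cite[\S2]{ABM}. The other two can be extracted from the classification
in \cite[\S3]{ABM}, and the proof of the $H^2$ version in
\cite[\S4]{ABM} is omitted. We read the vertices of the polygonal as the
coefficients of a piecewise linear function, and obtain all three parts,
for both spaces, in one argument. The original proof of the first part
is already short and we keep its key identity, so the gain on that part
alone is modest.

The second theorem concerns the behaviour of $\hat\psi$ at the origin.
Wavelet sets accumulating in $0$ appear in \cite{Mad}, \cite{Gar} and
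\cite{BGRW}. Garrig\'os~\cite{Gar} asked for a wavelet whose Fourier
transform is even, has compact support, and vanishes on no neighbourhood
of $0$. The sets $K_{n,\epsilon}$ of \cite[\S7.3]{ABM} supply such
wavelets, and further families were built by Vyas and Dubey~\cite{VD}.
The proof in \cite{ABM} first verifies (T) and (D) for an auxiliary set.
It then shows that $K_{n,\epsilon}$ is dilation equivalent and
translation equivalent to that set. Our proof (Theorem~\ref{Tacc}) needs
neither the auxiliary set nor the equivalences. Condition (T) is built
into the description of the set, and (D) is read from a table with four
rows.

The idea of encoding a wavelet set by a bijection is not ours.
Lemma~\ref{Lmap} is a version, adapted to symmetric sets and to
$H^2(\R)$, of the correspondence with wavelet induced maps in
Ionascu~\cite[\S2]{Ion}. The infinite shift in section~4 is the
Schr\"oder--Bernstein device. It is applied to wavelet sets in
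\cite[\S3]{Ion}, and similar iterations occur in \cite{DLS} and in the
definition of $K_{n,\epsilon}$ itself. What we add is the choice of the
maps, which makes the verifications immediate.

\medskip

Section~2 contains the lemma. In section~3 we apply it to polygonals,
and in section~4 to sets accumulating in $0$. No result of \cite{ABM} is
used in the proofs.

%%================================================================
\section{Wavelet sets from bijections between intervals}

In this section we reduce (T) and (D) to a single condition.

\begin{lemma}\label{Lmap}
Let $X=[\alpha,\beta)$ and let $m,\lambda\colon X\to\Z$ be measurable.
Suppose that
\[
f(x)=2^{-\lambda(x)}\bigl(x+m(x)\bigr)
\]
is a bijection of $X$ onto $[c,2c)$ for some $c>0$, and put
$A=\{x+m(x): x\in X\}$. If $X$ has length $1$, then $A$ is an
$H^2$-wavelet set. If $X=[0,\frac12)$, then $\pm A$ is a wavelet set.
\end{lemma}

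\begin{proof}
Distinct points of $X$ are incongruent modulo $1$, so the integer
translates of $A$ partition $X+\Z$. Each point of $[c,2c)$ is a dyadic
dilate of exactly one point of $A\subset\R^+$, so the dyadic dilates of
$A$ partition $\R^+$. If $X$ has length $1$, these are (T) and (D). If
$X=[0,\frac12)$, we get (T) and (D) on adding the reflected partitions.
\end{proof}

%%================================================================
\section{The geometric construction in $L^2(\R)$ and $H^2(\R)$}

We now treat the polygonals of \cite{ABM}. Let
${\cal P}=(P_1,\dots,P_n)$, where
\[
P_j=\bigl(2^{-\lambda_j},\,2^{-\lambda_j}m_j\bigr),
\]
the $\lambda_j$ are integers with $\lambda_1=0$, and the $m_j$ are
nonnegative integers. For $1\le j<n$, assume that the side $P_jP_{j+1}$
is not vertical, that is, $\lambda_j\ne\lambda_{j+1}$, and denote its
slope by $-a_j$. Two further numbers $a_0$ and $a_n$ are specified in
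one of the following ways:
\begin{gather}
a_0=0,\qquad a_n=\tfrac12,\qquad\mbox{provided that }\
4m_1=2^{-\lambda_n}(2m_n+1);\label{eqL}\\
a_0=\frac{m_n+1}{2^{\lambda_n+1}-1},\quad a_n=a_0+1,\quad
\mbox{provided that }\ m_1=0,\ 0<a_0<1.\label{eqH}
\end{gather}
If $a_0<a_1<\dots<a_n$, then $\cal P$ is called an {\it MSF polygonal}
in case~(\ref{eqL}), and an {\it $H^2$-MSF polygonal} in
case~(\ref{eqH}). Put
\[
I_j=[a_{j-1},a_j]+m_j,\qquad K^+=I_1\cup\dots\cup I_n.
\]

\begin{theorem}[{\cite[\S\S2, 4]{ABM}}]\label{Tpol}
For an MSF polygonal, $K({\cal P})=\pm K^+$ is a symmetric wavelet set
made of $2n$ disjoint intervals. For an $H^2$-MSF polygonal,
$K({\cal P})=K^+$ is an $H^2$-wavelet set made of $n$ disjoint
intervals. In both cases the map ${\cal P}\mapsto K({\cal P})$ is
one-to-one.
\end{theorem}

\begin{example}\label{Etwo}
Let $N\ge1$ be a power of $2$, and take $P_1=(1,N)$, $P_2=(4N,0)$. Then
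(\ref{eqL}) holds, $a_1=\frac{N}{4N-1}$, and
$K^+=[N,N+a_1]\cup[a_1,\frac12]$. These sets were found in \cite{HKLS}.
The function in the proof below is $\max(N+x,\,4Nx)$, which increases
from $N$ to $2N$ on $[0,\frac12]$.
\end{example}

\begin{proof}[Proof of Theorem~{\rm\ref{Tpol}}]
Let $\ell_j(x)=2^{-\lambda_j}(x+m_j)$, the line whose slope and
intercept are the coordinates of $P_j$. The definition of $a_j$, and
either of (\ref{eqL}) and (\ref{eqH}), give
\begin{equation}\label{eqglue}
\ell_j(a_j)=\ell_{j+1}(a_j)\quad(1\le j<n),\qquad
\ell_n(a_n)=2\ell_1(a_0).
\end{equation}
Thus the function $f$ equal to $\ell_j$ on $[a_{j-1},a_j]$ is
continuous, and increases strictly from $c=a_0+m_1$ to $2c$. In
particular $c>0$. Lemma~\ref{Lmap}, with $X=[a_0,a_n)$, proves that
$K({\cal P})$ is a wavelet set of the stated kind.

Since $2^{-\lambda_j}I_j\subset[c,2c]$, the $I_j$ lie in $\R^+$. A
common point of $I_i$ and $I_j$, $i<j$, forces $m_i-m_j$ to be $0$ or
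$1$. The value $1$ requires case~(\ref{eqH}) and $i=1$, which
contradicts $m_1=0$. The value $0$ requires $j=i+1$, and then
(\ref{eqglue}) gives $\lambda_i=\lambda_{i+1}$, which is excluded. So
the $I_j$ are the components of $K^+$.

Finally, $K^+$ determines $[a_0,a_n]$, because $a_0=\min K^+$ in
case~(\ref{eqH}). Translating its components into $[a_0,a_n]$ by
integers recovers their order and the $m_j$, and hence $c$. Dilating
them into $[c,2c]$ by powers of $2$ recovers the $\lambda_j$.
\end{proof}

%%================================================================
\section{Bounded symmetric wavelet sets accumulating in $0$}

If $K$ is a bounded symmetric wavelet set accumulating in $0$, then
$\hat\psi=\chi_K$ has the three properties requested by Garrig\'os. We
first give a particularly simple set of this kind, and then turn to the
family of \cite{ABM}. The two proofs are independent.

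\subsection{An example with dyadic endpoints}

Let $G_0=[\frac12,1)$ and $G_l=2^{-l-1}(1+G_{l-1})$ for $l\ge1$, and
put
\[
G=\bigcup_{l\ge1}G_l
=[\tfrac38,\tfrac12)\cup[\tfrac{11}{64},\tfrac{12}{64})
\cup[\tfrac{75}{1024},\tfrac{76}{1024})\cup\cdots,\qquad
B=[0,\tfrac12)\setminus G.
\]

\begin{proposition}\label{Pex}
The set $\pm\bigl(G\cup(1+B)\bigr)\subset[-\frac32,\frac32]$ is a
wavelet set accumulating in $0$.
\end{proposition}

\begin{proof}
By induction $G_l\subset[2^{-l-1},2^{-l})$, so the $G_l$ are disjoint
and tend to $0$. Let $f(x)=2^{l+1}x$ on $G_l$, $l\ge1$, and $f(x)=1+x$
on $B$. The images $1+G_0,\,1+G_1,\dots$ and $1+B$ partition $[1,2)$.
Now apply Lemma~\ref{Lmap}, with $m=0$ on $G$ and $m=1$ on $B$.
\end{proof}

\subsection{The family $K_{n,\epsilon}$}

Fix an integer $n\ge2$, and let
\[
N=2^{n-2},\qquad a=\frac{N}{4N-1},\qquad
0<\epsilon<\frac{1-2a}{4}=\frac14\cdot\frac{2^{n-1}-1}{2^n-1}.
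\]
Consider the intervals
\[
S_1=\Bigl[\frac a2+\frac{\epsilon}{4N},\,\frac a2+\epsilon\Bigr),\quad
S_2=\Bigl[a+2\epsilon,\,\frac12\Bigr),\quad
S_3=[N+a,\,N+a+2\epsilon),
\]
and
\begin{equation}\label{eqF}
F_{-1}=S_1,\qquad F_l=2^{-(n+l+1)}(N+F_{l-1})\quad(l\ge0).
\end{equation}
With $F=\bigcup_{l\ge-1}F_l$, define
\[
K_{n,\epsilon}=\pm K^+,\qquad
K^+=\bigl([N,N+a)\setminus(N+F)\bigr)\cup F\cup S_2\cup S_3.
\]
This is the set of \cite[\S7.3]{ABM}, with the same range of parameters.
Closed intervals are used there, which changes only countably many
points.

\begin{theorem}[{\cite[\S7.3]{ABM}}]\label{Tacc}
For all $n$ and $\epsilon$ as above, $K_{n,\epsilon}$ is a bounded
symmetric wavelet set accumulating in $0$.
\end{theorem}

\begin{proof}
Put $b=a+2\epsilon$, so that $\frac14<a<b<\frac12$. Since $4Na=N+a$, we
have $8NS_1=[N+b,4Nb)$. This interval is to the right of
$N+S_1=8NF_0$, because $S_1\subset(0,\frac b2)$. Hence $F_0$ is to the
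left of $F_{-1}$, and by (\ref{eqF}) and induction every $F_l$ is to the
left of $F_{l-1}$. The $F_l$ are therefore disjoint nondegenerate
intervals in $(0,\frac14)$, and by (\ref{eqF}) they tend to $0$.

With $B=[0,b)\setminus F$, we now have $K^+=S_2\cup F\cup(N+B)$, which
is bounded and accumulates in $0$. Define $m$ and $f$ by the following
table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l}
\mbox{piece} & m(x) & f(x) & \mbox{image}\\ \hline
S_2=[b,\frac12) & 0 & 4Nx & [4Nb,\,2N)\\
F_{-1} & 0 & 8Nx & [N+b,\,4Nb)\\
F_l\ \ (l\ge0) & 0 & 2^{n+l+1}x & N+F_{l-1}\\
B & N & N+x & N+B
\end{array}
\]
The pieces partition $[0,\frac12)$. The images partition $[N,2N)$, since
those in the last two rows make up $N+F$ and $N+B$, that is, $[N,N+b)$.
So Lemma~\ref{Lmap} applies, with $A=K^+$.
\end{proof}

\begin{remark}
The table shows how this family comes from a polygonal. The function of
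Example~\ref{Etwo} passes from the line $N+x$ to the line $4Nx$ at
$x=a$. Delaying the passage until $x=b$ leaves the gap $[N+b,4Nb)$ in
its range. We fill the gap with a dilate of $F_{-1}$, which vacates
$N+F_{-1}$. We fill that with a dilate of $F_0$, and so on. Taking ever
larger dilation factors drives the $F_l$ to the origin.
Proposition~\ref{Pex} applies the same procedure to the single line
$1+x$, whose gap is $[\frac32,2)$.
\end{remark}

%%================================================================
\end{document}
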